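\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Succ}{succ}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathcal{R}}
\newcommand*{\Ptime}{\mathsf{P}}
\newcommand*{\Np}{\mathsf{NP}}

\title{A Dichotomy for the First-Order Reducts of $(\Q,+)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
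We prove that the constraint satisfaction problem (CSP) of every finite-signature first-order reduct of $(\Q,+)$ is in $\Ptime$ or $\Np$-complete.
These are the problems whose constraints are fixed Boolean combinations of homogeneous linear equations.
The dichotomy was known for reducts that contain addition itself.

The proof carries Pieper's treatment of the reducts of $(\Z,<)$ from copies of the integers to lines in a vector space.
In the saturated model, what no endomorphism can change has a finite witness, and independent vectors can be kept independent unless the CSP is that of a finite structure.
We use this to show that a reduct whose CSP is neither $\Np$-hard nor finite-domain either behaves like a Horn system of linear equations on the non-zero vectors, or retracts there onto a finite cover of a lattice.
\end{abstract}

\section{Introduction}
For a structure $\Gamma$ with finite relational signature, $\Csp(\Gamma)$ is the problem of deciding whether a given conjunction of atomic formulas is satisfiable in $\Gamma$.
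If $\Gamma$ is finite, this problem is in $\Ptime$ or $\Np$-complete, by the theorem of Bulatov and Zhuk \cite{bulatov,zhuk}.
Infinite structures give problems of every complexity \cite{bg}, so one fixes a base structure and studies its \emph{first-order reducts}, the structures on the same domain whose relations are definable in it without parameters.
Dichotomies of this kind hold for $(\N,=)$ \cite{bk}, for $(\Z,\Succ)$ and $(\Z,<)$ \cite{bdmmp,bmm,pieper}, and for the triangular lattice and regular trees \cite{pieper}.

The most basic base structure with an algebraic operation is $(\Q,+)$.
Its definable relations are the Boolean combinations of homogeneous linear equations.
\begin{example}
The relation $y=2x\neq0$ is a disjoint union of copies of the successor relation, and several primes give copies of a grid.
So the CSPs of the reducts of $(\N,=)$, of $(\Z,\Succ)$ and of the triangular lattice all occur among those of the reducts of $(\Q,+)$.
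The relation $y/x\in\{2^{\pm1},4^{\pm1}\}$ gives $3$-colourability.
On the non-zero vectors of a vector space, the relation $x+y=z\lor x=-y\lor x=z\lor y=z$ is preserved by the non-linear map that sends a vector to its first non-zero coordinate.
\end{example}
Bodirsky, Jonsson and von Oertzen \cite{bjo} proved a dichotomy for the reducts of $(\Q,+)$ that contain $x+y=z$.
Jonsson and Thapper \cite{jt} extended it to all semilinear structures containing this relation, and Bodirsky, Martin, Mamino and Mottet \cite{bmmm} proved an analogue for $(\Z,+,1)$; see \cite{bm} for a survey of numeric CSPs.
In each of these results addition is assumed to be present, which forces all endomorphisms to be linear.
To our knowledge, the case without addition has remained open, even for reducts of the affine space $(\Q,x-y+z)$.

In this paper we prove the dichotomy for all finite-signature first-order reducts of $(\Q,+)$ (Theorem~\ref{thm:main}).
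Our starting point is the method of Pieper \cite[Sections~2 and~3]{pieper}, which builds on \cite{bmm}.
One passes to the saturated model, where compactness turns a property of all endomorphisms into a primitive positive formula.
One then shows that, unless the CSP is that of a finite structure, an element that is far from the others can be kept far from them.
Pieper's hypotheses fail in a vector space, since a line cannot be moved while all other lines stay fixed.
The principle survives, however, as the statement that primitive positive definability is closed under quantifying over a generic vector (Lemma~\ref{lem:generic}).

We first study relations on non-zero vectors.
If no endomorphism identifies two independent vectors, generic quantification recovers the linear structure (Section~\ref{sec:separating}).
Otherwise the reduct retracts onto a subset of one line, which turns out to be a finite cover of $\Z^d$ (Sections~\ref{sec:collapsing} and~\ref{sec:heights}).
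Section~\ref{sec:tractable} gives algorithms for both cases, and Section~\ref{sec:zero} puts the zero vector back.
We do not address whether one can decide on which side of the dichotomy a given reduct lies.

\paragraph*{Notation}
$V$ is the $\Q$-vector space of countably infinite dimension and $V^*\coloneqq V\setminus\{0\}$.
\emph{Independent} means linearly independent, and a tuple is \emph{generic over $\bar a$} if it is independent modulo the span of $\bar a$.
The \emph{hull} of $\bar a\in V^k$ is the set $W\subseteq V^k$ of tuples satisfying every homogeneous linear equation that $\bar a$ satisfies; we call $\bar a$ a \emph{generic point} of $W$.
The generic points of $W$ form one orbit of $\GL(V)$.
The set $R(\bar a,\cdot)\coloneqq\{b\mid(\bar a,b)\in R\}$ is a \emph{fibre} of $R$, and likewise for the other coordinates.
The \emph{support} of a tuple is the set of its non-zero coordinates.
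Sign vectors $\epsilon\in\{\pm1\}^k$ act on $V^k$ coordinatewise.
A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, and an \emph{orbital} is an orbit of pairs.
Adding finitely many relations if necessary, we assume that no variable occurs twice in one constraint.

\section{Saturation}\label{sec:saturation}
The structure $(V,+)$ is the countable saturated model of the theory of $(\Q,+)$.
Interpreting the formulas of a reduct in $V$ does not change its CSP, so we work in $V$ throughout.
Saturation says that countably many definable conditions, in countably many variables and with finitely many parameters, can be satisfied as soon as any finitely many of them can.
Quantifier elimination gives the following.
\begin{fact}\label{fact:fibres}
For every definable $R$ there is $n$ such that each fibre $R(\bar a,\cdot)$ either has fewer than $n$ elements, all in the span of $\bar a$, or is cofinite and contains every vector outside this span.
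\end{fact}
We also collect the results on finite structures that we use.
A \emph{Siggers operation} is an idempotent operation satisfying $f(x,y,z,x)=f(y,x,y,z)$.
\begin{fact}\label{fact:finite}\leavevmode
\begin{enumerate}
\item\label{it:hn} A finite loopless undirected graph with a triangle has an $\Np$-hard CSP \cite{hn}.
\item\label{it:bkn} So does a finite loopless digraph without sources and sinks that has a closed oriented walk with one more forward than backward edge \cite{bkn}.
\item\label{it:schaefer} So does the Boolean not-all-equal relation, and every finite set of Boolean relations that contains both constants and is preserved by none of $\land$, $\lor$, majority and minority \cite{schaefer}.
\item\label{it:siggers} Consider a finite multi-sorted structure with all constants.
If there are Siggers operations on the sorts that together preserve all relations, then solutions can be found in polynomial time \cite{bulatov,zhuk}.
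Otherwise the CSP is $\Np$-hard \cite{bjk,kmm}.
\end{enumerate}
\end{fact}
The multi-sorted form of Item~\ref{it:siggers} follows from the usual one by taking the product of the sorts.

\subsection{Cores}
\begin{definition}
Let $D\in\{V,V^*\}$.
A \emph{relational clone} on $D$ is a set $\R$ of definable relations on $D$ that is closed under pp-definitions.
It is \emph{hard} if some finite subset has an $\Np$-hard CSP, and \emph{tractable} if every finite subset has its CSP in $\Ptime$.
It is \emph{finitely generated} if it has a finite subset of \emph{generators} such that each of its relations is a finite union of relations pp-definable from the generators.
\end{definition}
Write $\bar a\to\bar b$ if every relation of $\R$ containing $\bar a$ contains $\bar b$.
By saturation, this holds if and only if an \emph{endomorphism}, that is, a map $D\to D$ preserving $\R$, sends $\bar a$ to $\bar b$.
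Call $\bar a$ \emph{maximal} if $\bar a\to\bar b$ implies $\bar b\to\bar a$.
Subtuples of maximal tuples are maximal.
By Zorn's lemma and saturation, every tuple maps to a maximal one.
Saturation also provides finite witnesses:
\begin{equation}\label{eq:witness}\tag{$*$}
\text{if $\bar a$ is maximal and $\bar a\notin S\in\R$, then some $T\in\R$ contains $\bar a$ and is disjoint from $S$.}
\end{equation}
The next construction is standard in positive model theory; compare \cite{bhm}.
\begin{lemma}\label{lem:core}
There is a set $C\subseteq D$, called the \emph{core}, with the following properties.
All tuples over $C$ are maximal.
A pp-formula with parameters in $C$ holds in $C$ if it holds in $D$.
There is an endomorphism $r$ with image in $C$.
Tuples $\bar c\to\bar d$ over $C$ lie in one orbit of the automorphism group $G$ of the structure induced by $\R$ on $C$.
\end{lemma}
\begin{proof}
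If $\bar c$ is maximal and $\bar b$ is arbitrary, then $(\bar c,\bar b)\to(\bar c,\bar d)$ for a maximal tuple $(\bar c,\bar d)$: map $(\bar c,\bar b)$ to a maximal tuple, and map the first part back.
Repeating this step, we get a union $C$ of a chain of finite sets, each enumerated by a maximal tuple, such that for all $\bar c$ over $C$ and all $\bar b$ there is such a $\bar d$ over $C$.
This gives the first two claims.
It also allows us to extend any $\bar a\to\bar c$ with $\bar c$ over $C$ by one more element, with image in $C$.
Going forth yields $r$, and going back and forth yields the last claim.
\end{proof}

\subsection{Generic vectors}
\emph{Until the end of Section~\ref{sec:tractable}, $\R$ is a finitely generated relational clone on $V^*$ that is not hard and has an infinite core $C$.}
The next lemma is our counterpart of the step in \cite[Section~3]{pieper} in which an element that cannot be kept far from the others produces an endomorphism with finite range.
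\begin{lemma}\label{lem:generic}
If $R(\bar x,y)\in\R$, then $\exists^\infty y\,R(\bar x,y)\in\R$.
Consequently, if $\bar a\to\bar b$ and $u,v$ are generic over $\bar a,\bar b$ respectively, then $(\bar a,u)\to(\bar b,v)$.
\end{lemma}
\begin{proof}
Take $n$ from Fact~\ref{fact:fibres}.
Applying \eqref{eq:witness} to $n$ distinct elements of $C$ gives a non-empty $T\in\R$ all of whose tuples have $n$ distinct entries.
The formula $\exists\bar y\,(T(\bar y)\land\bigwedge_iR(\bar x,y_i))$ fails if the fibre over $\bar x$ is finite.
Otherwise it holds, since $\GL(V)$ moves a tuple of $T$ off any finite set.
The second claim follows with Fact~\ref{fact:fibres}.
\end{proof}
By iteration, our definitions may use the quantifier ``for generic $\bar u$'', where $\bar u$ is generic over the free variables.
\begin{definition}
Two coordinates of a non-empty $R\in\R$ are \emph{linked} if they are collinear in every tuple of $R$; then their ratio takes finitely many values.
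The classes of this equivalence relation are the \emph{clusters} of $R$, and $R$ is \emph{local} if it has just one.
A tuple of $R$ is \emph{spread} if its rank equals the number of clusters.
We call $R$ a \emph{circuit} if it has arity $k\geq3$ and no independent tuple, while each of its projections to $k-1$ coordinates has one.
\end{definition}
\begin{observation}\label{obs:spread}
If $\R$ has no circuit, then every non-empty $R\in\R$ has a spread tuple.
Indeed, otherwise choose one coordinate from each cluster, and among these a minimal set on which no tuple of $R$ is independent.
\end{observation}
We call $\R$ \emph{separating} if it has an irreflexive binary relation $N$ containing the independent pairs, and \emph{collapsing} otherwise.
We take $N$ to be symmetric.

\section{Separating clones}\label{sec:separating}
In this section $\R$ is separating.
Since $N$ can encode graph colouring on any finite definable set, such sets have to be very small.
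\begin{lemma}\label{lem:independent}
Independent tuples are maximal.
\end{lemma}
\begin{proof}
Let $(\bar b,a)$ be independent, where $\bar b$ is maximal by induction.
If $(\bar b,a)$ is not maximal, then $(\bar b,a)\to(\bar b,c)\in S$ for some $c$ and some $S\in\R$ omitting $(\bar b,a)$.
The fibre $F\coloneqq S(\bar b,\cdot)$ is finite, and endomorphisms fixing $\bar b$ map it into itself.
Let $(a_1,\dots,a_n)$ be generic over $\bar b$.
We can map the $a_i$ into $F$ one after the other while fixing $\bar b$, since by Lemma~\ref{lem:generic} the next one can always be kept generic.
For $n>|F|$ this identifies two of them, which violates $N$.
\end{proof}
A finite fibre of a relation of $\R$ over an independent tuple $\bar x$ consists of linear forms in $\bar x$, and these do not depend on the choice of $\bar x$.
We call it a \emph{form set}.
Substituting form sets in pairwise disjoint variables for the variables of a form set gives a form set, because the substituted values are independent.
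Call $\R$ \emph{linear} if some member of a form set involves at least two variables.
\begin{lemma}\label{lem:forms}
Any two members of a form set are equal up to sign.
If $\R$ is linear, they are equal.
\end{lemma}
\begin{proof}
We first show that a form set $R(\bar x,\cdot)$ has no $N$-triangle.
By Lemmas~\ref{lem:generic} and~\ref{lem:independent} and \eqref{eq:witness}, we may shrink $R$, keeping this fibre, until all its fibres are finite.
Up to isomorphism, $N$ induces finitely many graphs on them.
A connected graph $X$ maps to their disjoint union if and only if $\bigwedge_{v\in X}R(\bar p,y_v)\land\bigwedge_{uv\in E(X)}N(y_u,y_v)$ is satisfiable.
So a triangle would make $\R$ hard by Fact~\ref{fact:finite}.\ref{it:hn}.

Let $\ell,\ell'$ belong to a form set $F$.
Substituting $F$ into itself gives a form set containing $\ell\otimes\ell$, $\ell\otimes\ell'$ and $\ell'\otimes\ell$.
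These form a triangle unless $\ell'=q\ell$ for some $q\in\Q$.
Iterating gives a form set containing $q^i\ell^{\otimes m}$ for $0\leq i\leq m$.
As $N$ omits only finitely many ratios, $q=\pm1$.
Finally, substituting a form set $\{\pm\ell\}$ for one variable of a form that involves two variables would give two non-proportional forms.
\end{proof}

\subsection{PP-Defining linear equations}
In the linear case we recover addition from its generic part, in the spirit of Weil's group chunk argument.
\begin{proposition}\label{prop:linear}
Suppose that $\R$ is linear.
Let $\mathcal L$ be the space of linear forms with coefficient sum $0$ if all members of form sets have coefficient sum $1$, and the space of all linear forms otherwise.
\begin{enumerate}
\item For $\lambda\in\mathcal L$, the relations $\lambda=0$ and $\lambda\neq0$ on $V^*$ belong to $\R$.
\item Every non-empty $R\in\R$ contains the generic points of the space cut out by the forms in $\mathcal L$ that vanish on $R$.
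\end{enumerate}
\end{proposition}
\begin{proof}
Let $R(x,v,\bar u,\cdot)$ be the form set $\{\alpha x+\beta v+\gamma(\bar u)\}$ with $\alpha\beta\neq0$.
For independent $(x,\bar u,t)$, the fibre $R(x,\cdot,\bar u,t)$ is a form set too, so by Lemma~\ref{lem:forms} it consists of the solution $v$ of $\alpha x+\beta v+\gamma(\bar u)=t$.
Consider the formula
\[\text{for generic }(v,\bar u)\colon\quad\exists v',t,t'\,\big(R(x,v,\bar u,t)\land R(y,v',\bar u,t)\land R(w,v,\bar u,t')\land R(z,v',\bar u,t')\big).\]
Its first two conjuncts force $v'=v+\frac\alpha\beta(x-y)$, and the last two force $v'=v+\frac\alpha\beta(w-z)$.
So it defines $x-y=w-z$ on all of $V^*$.
An equation with coefficient sum $0$ can be written as $\sum_{s=1}^m(x_{i_s}-x_{j_s})=0$, and is defined by asking for $u_0,\dots,u_m=u_0$ with $u_s-u_{s-1}=x_{i_s}-x_{j_s}$.
Suppose that a form set $\{\ell\}$ has coefficient sum $\sigma\neq1$.
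For generic $(\bar u,\bar u')$ put $u_i''\coloneqq u_i-u_i'+x$.
Then $(\sigma-1)x=\ell(\bar u'')-\ell(\bar u)+\ell(\bar u')-x$, which lets us rewrite any equation as one with coefficient sum $0$ in auxiliary variables.
The relation $\lambda\neq0$ is defined by $\exists u,v\,(N(u,v)\land u-v=\lambda(\bar x))$.

Next, if $\lambda,\mu\in\mathcal L$ and $R\in\R$ implies $\lambda=0\lor\mu=0$, then it implies one of the two.
Otherwise $\exists\bar x\,(R(\bar x)\land\lambda(\bar x)=y-p\land\mu(\bar x)=y-q)$ would give the form set $\{p,q\}$.

For the second claim, after projecting to a set of free coordinates of the space, it suffices to show that a non-zero form in $\mathcal L$ vanishes on every non-empty $R(\bar x,y)\in\R$ without an independent tuple.
By induction on the arity, we may assume that $\exists y\,R$ has an independent tuple.
The fibre over it is a form set $\{\ell\}$, and $y-\ell(\bar x)\in\mathcal L$.
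The relation $\exists y\,(R\land y\neq\ell(\bar x))$ has no independent tuple.
If it is empty we are done, and otherwise some non-zero $\mu\in\mathcal L$ vanishes on it.
By the previous paragraph, $y-\ell(\bar x)$ or $\mu$ vanishes on $R$.
\end{proof}

\subsection{Signs}
\begin{lemma}\label{lem:nocircuit1}
If $\R$ is not linear, it has no circuit.
\end{lemma}
\begin{proof}
Let $R$ be a circuit of arity $k$.
In each coordinate, the fibre over an independent tuple is a non-empty form set, and so consists of multiples of one variable.
Say that $x_k$ is a multiple of $x_i$.
Pick $j\notin\{i,k\}$, and say that $x_j$ is a multiple of $x_l$.
Then $l\neq k$, since otherwise $x_k$ could be a multiple of $x_j$ with $x_1,\dots,x_{k-1}$ independent.
Write $R$ as $R(\bar p,z,y)$ with $z=x_j$ and $y=x_k$.
For independent $(\bar p,\bar p')$, consider the set of $y$ with $\exists z\,(R(\bar p,z,y)\land R(\bar p',z,y))$.
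It is finite, because a generic $y$ makes $z$ a multiple of both $p_l$ and $p_l'$.
Taking for $z$ a suitable multiple of $p_l'$ shows that it contains a multiple of $p_i$.
Symmetrically it contains a multiple of $p_i'$, contradicting Lemma~\ref{lem:forms}.
\end{proof}
Call a non-linear $\R$ \emph{unsigned} if no form set has two elements.
Then every non-empty relation lies in the hull of a spread tuple.
Otherwise $\R$ contains some relation $y=\pm qx$, hence $y=\pm x$, and we call it \emph{signed}.
It is \emph{rigidly signed} if it also contains $y=-x$, and \emph{loosely signed} if not.
In the latter case $(x,-x)\to(x,x)$, so $(x,-x)$ is not maximal and $r(-x)=r(x)$ for all $x$.
\begin{lemma}\label{lem:signs}
Suppose that $\R$ is rigidly signed.
Let $\bar a$ be a spread tuple of $R\in\R$, with hull $W$.
Then $E(R)\coloneqq\{\epsilon\mid\epsilon\bar a\in R\}$ is a group and $R\subseteq\bigcup_{\epsilon\in E(R)}\epsilon W$.
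\end{lemma}
\begin{proof}
The clone is closed under $Q\mapsto\epsilon Q$.
Choose $R_0\subseteq R$ in $\R$ containing $\bar a$ with $E(R_0)$ least.
Then every $E(Q)$ is invariant under multiplication by $E(R_0)$, since $\epsilon\in E(Q)$ implies $\bar a\in\epsilon Q$.

Suppose that $E\coloneqq E(R)$ is not an affine space over $\mathbb F_2$.
Let $F$ be a non-affine relation of least arity obtained from $E$ by fixing coordinates and projecting.
The relations $F_+,F_-$ obtained by fixing its last coordinate are non-empty and affine, and so is their union.
They are neither equal nor complementary halves of the union, so one properly contains the other, say $F_-\subsetneq F_+$.
Take $u\in F_+\setminus F_-$ and its shortest prefix that does not extend to $F_-$.
Fix all but the last entry of this prefix, and project onto that entry and the last coordinate of $F$.
The result has exactly three pairs.
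So for a suitable $R'=\eta R$ there are a set $J$ and coordinates $i,j$ such that the $\epsilon\in E(R')$ with $\epsilon_J=1$ realize exactly the pairs $(\epsilon_i,\epsilon_j)\neq(1,1)$.
In
\[R_0(\bar x)\land R'(\bar y)\land R'(\bar z)\land\bar y_J=\bar z_J=\bar x_J\land y_j=-z_j\land\bigwedge_l(y_l=\pm x_l\land z_l=\pm x_l)\]
quantify one entry of $\bar x$ from each cluster not containing $i$ generically, and all other variables except $x_i,y_i,z_i$ existentially.
The result says that $x_i,y_i,z_i$ agree up to sign and are not all equal.
This contradicts Fact~\ref{fact:finite}.\ref{it:schaefer}, so $E$ is a group.

Every $\bar c\in R$ lies in some $\delta W$.
Suppose that $\delta\notin E$.
We add constraints to $R(\bar x)\land(\delta R)(\bar y)$ so that $(\bar c,\delta\bar a)$ and $(\bar a,\delta\bar c)$ are solutions, but $\bar x$ and $\bar y$ cannot both be spread.
This will contradict Observation~\ref{obs:spread}.
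Note that $E$ contains the sign change of each whole cluster.
If $\delta_I$ is not in the projection of $E$ for some cluster $I$, we move $\bar a$ by $\GL(V)$ so that $\delta\bar a$ and $\bar c$ agree on $I$, and add $\bar x_I=\bar y_I$.
Otherwise we add for each cluster $I$ the formula $R(\bar x_I,\bar z)\land R(\bar y_I,\bar z)$, where one entry of $\bar z$ from each other cluster is quantified generically and the rest existentially.
If $\bar x\in\epsilon W$ and $\bar y\in\epsilon'W$, these formulas imply $(\epsilon_I\epsilon_I',1)\in E$ for all $I$, so $\epsilon\epsilon'\in E$.
But for spread tuples $\epsilon\in E$ and $\epsilon'\in\delta E$.
\end{proof}

\section{Collapsing clones}\label{sec:collapsing}
In this section and the next, $\R$ is collapsing.
Our first goal is to show that the clusters of a relation can be moved around the core independently of each other.

\subsection{PP-Defining orbits}
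For independent $e_1,e_2$ we now have $(e_1,e_2)\to(e_1,e_1)$.
With Lemma~\ref{lem:generic} and induction, every independent tuple maps to a constant tuple.
\begin{lemma}\label{lem:orbits}\leavevmode
\begin{enumerate}
\item $C$ lies in a line, and every orbit of $G$ on tuples is the restriction of a local relation.
\item $G$ is transitive, its point stabilizers are compact, and it contains every map $C\to C$ preserving $\R$.
\item\label{it:full} A fibre over a tuple from $C$ is finite or contains $C$.
A relation with an independent tuple contains all tuples over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:witness}, two distinct elements of $C$ satisfy an irreflexive relation, which has no independent pair.
So each $\bar c$ over $C$ lies in a local relation.
Choose one with the fewest tuples starting with $c_1$.
Then $\bar c$ maps to all its tuples, which proves the first claim.
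Transitivity of $G$ follows from that of $\GL(V)$.
Point stabilizers have finite orbits, so they are compact for pointwise convergence.
A map $C\to C$ preserving $\R$ preserves all orbits.
After composing with an element of $G$ it fixes a point, and then it permutes each of the finite orbits of the stabilizer.
This proves the second claim.

Let $R(\bar c,\cdot)$ be infinite and $d\in C$.
Take many copies $(\bar c^i,d^i)$ of $(\bar c,d)$ on independent lines, so that $R(\bar c^i,d^j)$ for $i\neq j$.
Apply an endomorphism that identifies all $d^i$.
The images of the copies lie in a fixed local relation, so two of them coincide.
Their common image lies in $R$, and by maximality so does $(\bar c,d)$.
The last claim follows by induction on the arity, using $\exists^\infty y\,R$.
\end{proof}
Since orbits are available, hardness proofs may use finitely many constants from $C$.
\begin{lemma}\label{lem:nocircuit2}
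$\R$ has no circuit.
\end{lemma}
\begin{proof}
Let $R$ be a circuit of least arity.

\emph{Case 1: $R$ has an infinite fibre in some coordinate.}
Say $S\coloneqq\exists^\infty y\,R(\bar x,y)$ is non-empty.
It has no independent tuple, so by minimality some binary projection $T$ of $S$ is local.
All fibres of $R$ over tuples from $C$ are non-empty, by Lemma~\ref{lem:orbits}.\ref{it:full}.
Take $n$ from Fact~\ref{fact:fibres} and distinct orbitals $O_1,\dots,O_{n^2}$ of $G$.
On $C$, the formula
\[\bigwedge_i\exists w,w'\,\big(R(\bar x,w)\land R(\bar x',w')\land O_i(w,w')\big)\]
defines $S(\bar x)\lor S(\bar x')$.
Projecting gives $T(x,y)\lor T(u,v)$.
With $U(x,x')\coloneqq\exists y\,(T(x,y)\land T(x',y))$, two copies sharing $y$ define
\[U(x,x')\lor T(u,v)\lor T(u',v').\]
Choose $c_0,c_1\in C$ with $U(\cdot,c_0)\cap U(\cdot,c_1)=\emptyset$, and $c_i'\in C$ with $T(c_i,c_i')$.
Then $c_i\in T(\cdot,c_i')\subseteq U(\cdot,c_i)$.
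Substituting these constants for $x',v,v'$ expresses all clauses of $3$-SAT, so $\R$ is hard.

\emph{Case 2: all fibres in all coordinates are finite.}
Then $R(x,v,\bar u,t)$ contains the generic points of a hyperplane $t=\alpha x+\beta v+\gamma(\bar u)$ with $\alpha\beta\neq0$.
Let $P(x,x',v,v')$ say that $\exists t\,(R(x,v,\bar u,t)\land R(x',v',\bar u,t))$ for generic $\bar u$, and let $T(x,x')\coloneqq\exists^\infty v\,P(x,x',v,v)$.
All fibres of $P$ and $T$ are finite, because one generic choice serves any finitely many of their elements.
Moreover, $P$ holds if $v$ is generic over $(x,x')$ and $v'=v+\frac\alpha\beta(x-x')$.
We show that $T(c,c')$ for all distinct $c,c'\in C$, which is absurd.

Let $(e_0,\dots,e_m,w)$ be independent with $m$ large, and put $v_i\coloneqq w+\frac\alpha\beta(e_0-e_i)$.
For $i\neq j$ let $(c_{ij},c_{ij}')$ be the copy of $(c,c')$ with $c_{ij}-c_{ij}'=e_i-e_j$.
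Then $P(e_0,e_i,w,v_i)$ and $P(c_{ij},c_{ij}',v_i,v_j)$.
By Lemma~\ref{lem:generic}, some endomorphism $f$ sends all $e_i$ to one vector $p$, with $f(w)$ generic over $p$ and all $f(c_{ij}),f(c_{ij}')$.
The $f(v_i)$ lie in $P(p,p,f(w),\cdot)$, so $f(v_i)=f(v_j)=v$ for some $i\neq j$.
Since $P(p,p,\cdot,v)$ is finite, $f(w)$ is in the span of $p$ and $v$.
Hence $v$ is generic over $f(c_{ij}),f(c_{ij}')$, and this pair lies in $T$.
By maximality, so does $(c,c')$.
\end{proof}

\subsection{Moving clusters}
For a subgroup $\Lambda\leq G$, a \emph{$\Lambda$-polymorphism} is an idempotent partial operation $f$ on $C$, defined on the tuples whose entries lie in one $\Lambda$-orbit, that preserves $\R$ wherever it is defined.
For $g_1,\dots,g_m\in\Lambda$, the map $f(\bar g)\colon c\mapsto f(g_1c,\dots,g_mc)$ lies in $G$ by Lemma~\ref{lem:orbits}.
Clearly $f(g_1h,\dots,g_mh)=f(\bar g)h$ for $h\in\Lambda$.
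Following \cite{absorption}, a non-empty $S'\subseteq S$ \emph{absorbs} $S$ under a binary operation $b$ if $b(S,S)\subseteq S$ and $b(S,S')\cup b(S',S)\subseteq S'$.
\begin{lemma}\label{lem:absorption}
Let $b$ be a binary $\Lambda$-polymorphism with $b(\Lambda,\Lambda)\subseteq\Lambda$.
Let $S'\subseteq S\subseteq C^k$ be $\Lambda$-invariant, with each coordinate of $S$ ranging over one $\Lambda$-orbit, and let $S'$ absorb $S$.
If $\Lambda$ is compact, or if $\Lambda=G$ and $S'$ is the restriction of a relation of $\R$, then $S'=S$.
\end{lemma}
\begin{proof}
Otherwise, after projecting, we have $(\bar c,d)\in S\setminus S'$ with $S'(\bar c,\cdot)\neq\emptyset$.
This fibre is finite under either hypothesis.
Put $A\coloneqq\{g\in\Lambda\mid(\bar c,gd)\in S\}$ and define $A'$ likewise.
For $X\subseteq\Lambda$ write $\widehat X\coloneqq\{(g,h)\in\Lambda^2\mid g^{-1}h\in X\}$.
Then $A'$ is non-empty and compact, $1\in A\setminus A'$, and $\widehat{A'}$ absorbs $\widehat A$.
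By Zorn's lemma, replace $(A,A')$ by a pair that is minimal with these properties.

Pick $a\in A'$.
We have $(g,h)\in\widehat{aX^{-1}}$ if and only if $(h,ga)\in\widehat X$, so $\widehat{aA'^{-1}}$ absorbs $\widehat{aA^{-1}}$.
Both $1$ and $a$ lie in $A\cap aA^{-1}$, and $1\in aA'^{-1}$.
Hence $b(1,a)\in A'\cap aA'^{-1}$.
So $(A\cap aA^{-1},A'\cap aA'^{-1})$ has the same properties.
It is smaller because $a\notin aA'^{-1}$, a contradiction.
\end{proof}
\begin{definition}
Let $\emptyset\neq S'\subseteq S$ be relations of a relational clone.
We say that $S'$ \emph{attracts} $S$ if the following holds for every instance over the clone with constraints $S(\bar x^1),\dots,S(\bar x^m)$ among its constraints: if each $\bar x^i$ lies in $S'$ in some solution, then all of them do so in a single solution.
\end{definition}
\begin{lemma}\label{lem:attract1}
If $S'$ attracts $S$, then they agree on $C$.
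In particular, if $R(\bar x,y)\in\R$ has an infinite fibre, then every non-empty fibre over a tuple from $C$ contains $C$.
\end{lemma}
\begin{proof}
Consider the conditions on a map $b\colon C^2\to V^*$ which say that it preserves $\R$ and sends $S\times S'$ and $S'\times S$ into $S'$.
Both projections satisfy the conditions of the first kind, and each condition of the second kind is satisfied by one of them.
By attraction and saturation, such a $b$ exists.
Composing with $r$ and an element of $G$ makes it a $G$-polymorphism, and Lemma~\ref{lem:absorption} applies.

For the second claim we show that $\exists^\infty y\,R$ attracts $\exists y\,R$.
Given an instance as in the definition, add for each $i$ new variables $y^i_1,\dots,y^i_n$ with $R(\bar x^i,y^i_j)$, where $n$ is from Fact~\ref{fact:fibres}.
For fixed $i$ no two of them are linked in the set of solutions.
A spread solution, which exists by Lemma~\ref{lem:nocircuit2}, therefore makes all the fibres infinite.
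\end{proof}
Call a set of coordinates \emph{free} in $R$ if it is a union of clusters.
Let $G^\circ$ be the set of $g\in G$ such that applying $g$ to a free set of coordinates of a tuple over $C$ never leads out of a relation of $\R$.
This is a group, since applying $g^{-1}$ to a free set amounts to applying $g$ to its complement and then $g^{-1}$ everywhere.
\begin{proposition}\label{prop:move}
$G^\circ$ is transitive on $C$.
\end{proposition}
\begin{proof}
Let $X$ be free in $R$ and $i\notin X$.
By a spread tuple and Lemma~\ref{lem:attract1},
\begin{equation}\label{eq:free}\tag{\dag}
\text{the restriction to $X$ of any tuple of $R$ over $C$ is compatible with every value in $C$ at $i$.}
\end{equation}
We claim that if $\bar x$ is free in $R_1(\bar x,\bar y)$ and $R_2(\bar x,\bar y)$, and both contain a tuple $(\bar c,\bar d)$ over $C$, then $\bar x$ is free in $R_1\cap R_2$.
In $R_1(\bar x,\bar y)\land R_2(\bar x,\bar y')$, fixing $\bar x=\bar c$ leaves each other entry arbitrary by \eqref{eq:free}.
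So $(\bar y,\bar y')$ is free there.
By \eqref{eq:free} again, fixing $\bar y=\bar y'=\bar d$ leaves each entry of $\bar x$ arbitrary, which proves the claim.

Let $c,c'\in C$.
By compactness it suffices to find $g\in G$ with $gc=c'$ that works for finitely many triples $(R,\bar a,X)$ of a relation, a tuple and a free set.
Let $\bar e$ list $e_1=c$ and all entries of these tuples.
Let $\Psi(\bar x,\bar y)$ say that $\bar x$ is in the orbit of $\bar e$, and, for each triple, that $R$ holds when the entries $e_j$ of $\bar a$ are replaced by $x_j$ on $X$ and by $y_j$ off $X$.
Then $\Psi(\bar e,\bar e)$ holds.
By the claim, applied also to the equalities that express repeated variables, $\bar y$ is free in $\Psi$.
By \eqref{eq:free} there is a solution $(g\bar e,\bar e)$ with $gc=c'$.
\end{proof}

\section{Heights}\label{sec:heights}
We now show that the core is a finite cover of a lattice, and that a polymorphism acts on this lattice as a maximum.
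For reducts of $(\Z,\Succ)$ this is the modular maximum of \cite{bdmmp}.
We need two results from group theory.
\begin{fact}\label{fact:groups}\leavevmode
\begin{enumerate}
\item A transitive group of automorphisms of a connected locally finite graph of polynomial growth preserves a partition into finite blocks, on which it induces a finitely generated group with finite stabilizers \cite{trofimov}.
\item In a finitely generated group with finite conjugacy classes, the elements of finite order form a finite subgroup with free abelian quotient \cite{neumann}.
\end{enumerate}
\end{fact}
\begin{lemma}\label{lem:lattice}
There are normal subgroups $K\leq B$ of $G$ such that $B$ is transitive, $K$ has finite orbits and contains the point stabilizers of $B$, and $B/K\cong\Z^d$.
Point stabilizers of $G$ have finite image in $G/K$, and no element of $G\setminus B$ centralizes $B/K$.
\end{lemma}
\begin{proof}
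Let $\Sigma$ be the finite set of ratios of linked coordinates in the generators of $\R$.
Join two elements of $C$ if their ratio is in $\Sigma$.
This graph is $G$-invariant and locally finite, and it has polynomial growth because multiplication is commutative.
It is connected: every orbital contains a non-empty relation with a pp-definition from the generators, and by Proposition~\ref{prop:move} this formula can be satisfied inside one component.

Let $B$ consist of the elements of $G$ that move all vertices by a bounded distance.
By Lemma~\ref{lem:orbits} we may assume that $r$ is the identity on $C$.
For $q\in\Sigma$, the map $c\mapsto r(qc)$ lies in $G$, moves each vertex along an edge, and sends $c$ to $qc$ if $qc\in C$.
So $B$ is transitive.
Let $K_0\leq B$ be the kernel of the action on the blocks from Fact~\ref{fact:groups}.
Then $B/K_0$ has finite index in $G/K_0$, so it is finitely generated.
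Its conjugacy classes are finite, since conjugation preserves the bound on the displacement.
Let $K/K_0$ be its torsion subgroup.
Finally, if $s$ centralizes $B/K$, then $sgc\in gKsc$ for all $g\in B$ and a fixed $c$, so $s$ has bounded displacement.
\end{proof}
Let $\tau\colon B\to\Z^d$ be the quotient map, fix $o\in C$, and put $\pi(go)\coloneqq\tau(g)$ for $g\in B$.
The preimages of points under $\pi\colon C\to\Z^d$ are the $K$-orbits.

Let $\mathcal A$ be the family of non-empty sets $\{g\in G\mid(\bar c,g\bar d)\in R\}$, where $R\in\R$ is local and $\bar c,\bar d$ are non-empty tuples over $C$.
Since orbits are available, $\mathcal A$ is closed under products, inverses, translations on either side and non-empty intersections.
For $A\in\mathcal A$, the image of $A$ in $G/K$ is finite, and each set $A\bar e$ is finite and pp-definable with constants.
The union $H$ of all $A\in\mathcal A$ with $1\in A$ is a subgroup containing the point stabilizers.
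Every finite subset of $C$ that is pp-definable with constants lies in one $H$-orbit.
The next lemma generalizes Pieper's use of \cite{bkn} for sets of distances with a gap \cite[Section~6.1]{pieper}.
\begin{lemma}\label{lem:convex}
Let $1\in A\in\mathcal A$ and $g\in\langle A\rangle$.
If some non-empty product of elements of $Ag^{-1}$ lies in $K$, then $g\in A$.
\end{lemma}
\begin{proof}
Write $Ag^{-1}=\{h\mid(\bar c,h\bar d)\in R\}$ and $\bar e\coloneqq(\bar c,\bar d)$.
On the orbit of $\bar e$, put an edge from $h\bar e$ to $h'\bar e$ if $(h\bar c,h'\bar d)\in R$, that is, if $h^{-1}h'\in Ag^{-1}$.
If $g\notin A$ there is no loop.
A power of the given product fixes $\bar e$, so for some $m\geq1$ every vertex lies on a closed directed walk of length $m$.
As $g^{-1}\in Ag^{-1}$ and $g$ is a product of elements $(ag^{-1})(a'g^{-1})^{-1}$ with $a,a'\in A$, there is a closed oriented walk at $\bar e$ with one more forward than backward edge.
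Choose $n$ such that $(AA^{-1})^n\bar e$ contains this walk and a closed directed walk of length $m$ through each of its vertices.
The vertices on such directed walks inside $(AA^{-1})^n\bar e$ form a pp-definable set, and Fact~\ref{fact:finite}.\ref{it:bkn} shows that $\R$ is hard.
\end{proof}
\begin{lemma}\label{lem:induced}
We have $G=B$.
Every $H$-polymorphism $f$ maps tuples from $H$ into $H$, and induces an operation $\tau(\bar g)\mapsto\tau(f(\bar g))$ on $L\coloneqq\tau(H)$.
This operation commutes with translations and preserves $y-x\in\tau(A)$ whenever $1\in A\in\mathcal A$.
The $H$-polymorphisms of each arity form a compact set, and one of them is a Siggers operation on every $H$-orbit.
\end{lemma}
\begin{proof}
Suppose that $1,s\in A\in\mathcal A$ with $s\notin B$.
Pick $t\in B$ with $u\coloneqq s^{-1}t^{-1}st\notin K$.
The set $A^{-1}t^{-n}At^n\cdot A^{-1}t^{-1}At$ contains $1$, $u$ and an element of $u^nK$.
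By Lemma~\ref{lem:convex} it contains $u^j$ for $0\leq j\leq n$.
But the size of its image in $G/K$ is bounded independently of $n$.
So $H\leq B$, and $G=B$ because $B$ is transitive and contains a point stabilizer of $G$.

For every $A\in\mathcal A$, an $H$-polymorphism preserves the relation $g^{-1}h\in A$.
The claims on induced operations follow once any finitely many elements of $H\cap K$ lie in a member of $\mathcal A$ contained in $K$.
Take $A\ni1$ containing them, and $a\in A$ such that $\tau(a)$ is a vertex of the convex hull of $\tau(A)$.
By Lemma~\ref{lem:convex}, $A_1\coloneqq a^{-1}A$ contains $\langle A\rangle\cap K$.
So $A_1\cap A_1^{-1}\subseteq K$ is as required.

Any finitely many elements of an $H$-orbit lie in a finite set that is pp-definable with constants.
Such a set is preserved by all $H$-polymorphisms, which gives compactness.
Take finitely many of these sets as sorts, with finitely many relations of $\R$ restricted to them.
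As $\R$ is not hard, Fact~\ref{fact:finite}.\ref{it:siggers} gives compatible Siggers operations on the sorts.
The last claim follows by compactness.
\end{proof}
In particular $K$ is the group of all elements preserving $\pi$, so it is compact.
The group $H$ is open, hence closed, so $H\cap K$ is compact too.
\begin{proposition}\label{prop:max}
There is an identification $L=\Z^p$ under which all induced operations act coordinatewise, and some $H$-polymorphism $b$ induces the coordinatewise maximum.
\end{proposition}
\begin{proof}
Call a non-empty finite $D\subseteq L$ \emph{invariant} if all induced operations preserve $y-x\in D$.
Invariant sets are closed under translation, negation, sums and non-empty intersections.
Call $v\neq0$ a \emph{step} if $\{0,v\}$ is invariant.
If $u$ and $u+v$ are the first two points of an invariant set $D$ on an edge of its convex hull, then $D\cap(2u+v-D)=\{u,u+v\}$.
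So every such edge is parallel to a step.

\emph{Up to sign, the steps are linearly independent.}
Otherwise take a minimal dependent set of steps, distinct up to sign.
After changing signs, $M_0v_0=M_1v_1+\dots+M_mv_m$ for positive integers $M_i$ without a common divisor, of which $M_0$ is largest.
Let $f$ be an induced Siggers operation, and let $\phi$ be obtained by fixing all but one of its arguments.
Write $\phi(x+v_i)-\phi(x)=\delta_i(x)v_i$ with $\delta_i(x)\in\{0,1\}$.
Computing $\phi(x+M_0v_0)-\phi(x)$ in two ways gives $a_0v_0=\sum_{i\geq1}a_iv_i$ with integers $0\leq a_i\leq M_i$, where $a_0=\sum_{j<M_0}\delta_0(x+jv_0)$.
So $a_0\in\{0,M_0\}$.
If $M_0\geq2$, this gives $\delta_0(x+v_0)=\delta_0(x)$.
If $M_0=1$, then $m\geq2$ and no other $v_i$ is parallel to $v_0$.
Computing $\phi(x+v_0+v_i)$ in two ways gives $\delta_0(x+v_i)=\delta_0(x)$, and again $\delta_0(x+v_0)=\delta_0(x)$.
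Hence $f$ has constant slope $0$ or $1$ along every axis-parallel line in $(\Z v_0)^4$.
Neighbouring parallel lines have the same slope, as the values on them differ by at most one step.
So $f$ is a projection on $\Z v_0$, contradicting the Siggers identity.

\emph{The steps generate $L$.}
Choose $1\in A\in\mathcal A$ such that $\tau(A)$ generates $L$, and let $P$ be its convex hull.
All edges of $P$ are parallel to independent steps, so $P$ is a box in the coordinates they define.
By Lemma~\ref{lem:convex}, $\tau(A^n)=L\cap nP$.
Intersecting two translates of such a set shows that, for each $w\in L$, the points of $L$ in the box with opposite corners $0$ and $w$ form an invariant set.
So a non-zero $w$ is a step or the sum of two elements of $L$ of smaller $\ell_1$-norm, and the claim follows by induction.

Thus the steps give a basis of $L$.
Boxes are invariant, so the induced operations act coordinatewise and monotonically.
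Fix a coordinate $i$.
On $\{0,1\}$ they form an idempotent monotone clone with a Siggers operation, which by Post's classification \cite{post} contains $\land$, $\lor$ or the majority.
If $f$ induces the majority, take $g\in H$ such that $\tau(g)$ is the $i$-th basis vector.
Then $f(x,y,gx)$, composed with $f(1,1,g)^{-1}\in K$, is an $H$-polymorphism, and by monotonicity it induces $\lor$ in coordinate $i$.
So for each coordinate some binary operation is commutative on $\{0,1\}$.
The composition $b_2(b_1(x,y),b_1(y,x))$ has this property wherever $b_1$ or $b_2$ does.
We get one operation $b_0$ that, after changing signs of basis vectors, induces $\lor$ on $\{0,1\}$ in all coordinates.

In each coordinate, $\min(x,y)<b_0(x,y)\leq\max(x,y)$ for $x\neq y$.
Iterate $y\mapsto b_0(y,x)$ and let $c(x,y)$ be a limit point of the resulting $H$-polymorphisms.
In each coordinate, $c(x,y)=x$ if $y\leq x$, and $x<c(x,y)\leq y$ otherwise.
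A limit point $b$ of the iterates of $x\mapsto c(x,y)$ induces the maximum.
\end{proof}

\section{Tractable cases}\label{sec:tractable}
We now show that $\R$ is tractable.

\subsection{Computing hulls}
For separating clones we use a variant of the affine hull algorithm of Jonsson and Thapper \cite{jt}.
Put $R^\pm\coloneqq\bigcup_\epsilon\epsilon R$ if $\R$ is signed, and $R^\pm\coloneqq R$ otherwise.
\begin{proposition}\label{prop:alg1}
If $\R$ is separating, it is tractable.
\end{proposition}
\begin{proof}
By Section~\ref{sec:separating}, if $W$ is the hull of a tuple of maximum rank in $R\in\R$, then $R\subseteq W^\pm$ and the nowhere-zero part of $W^\pm$ belongs to $\R$.
We maintain such a space $W$ on all variables, with every solution in $W^\pm$, starting from the full space.
Suppose that a generic point $\bar a$ of $W$ violates $R^\pm$ for a constraint $R$.
If $W\land R^\pm$ has no nowhere-zero tuple, reject.
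Otherwise replace $W$ by the hull of such a tuple of maximum rank.
The new space is smaller, and is cut out of $W$ by some of the boundedly many equations in the definition of $R^\pm$.
So the process takes polynomial time.

At the end $\bar a$ satisfies every $R^\pm$.
If $\R$ is linear or unsigned, $\bar a$ is a solution.
If $\R$ is loosely signed, $r(\bar a)$ is a solution.
If $\R$ is rigidly signed, apply Lemma~\ref{lem:signs} to each $R\land W^\pm$.
It shows that a solution in $\epsilon W$ makes $\epsilon\bar a$ a solution, and that each constraint imposes linear equations over $\mathbb F_2$ on $\epsilon$.
We solve these.
\end{proof}

\subsection{Local search}
For collapsing clones we improve a solution by small moves, each of which is a CSP with bounded domains.
The Siggers operations on these domains are not known in advance, so we compute them along the way.
\begin{lemma}\label{lem:bounded}
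Fix $m$ and $k$.
Suppose that an instance has explicitly given domains of size at most $m$ and constraints of arity at most $k$, and that there exist Siggers operations, one for each variable, that together preserve all constraints.
Then we can find a solution, or see that there is none, in polynomial time.
\end{lemma}
\begin{proof}
If the operations are known, Fact~\ref{fact:finite}.\ref{it:siggers} applies to one fixed structure.
Its sorts are the Siggers algebras of size at most $m$, and its relations are their invariant relations of arity at most $\max(k,2)$.

Let the variables be $x_1,\dots,x_n$.
Call Siggers operations $f_1,\dots,f_j$ \emph{good} if they preserve all relations obtained from the constraints by substituting constants for $x_{j+1},\dots,x_n$.
By idempotence, good sequences of all lengths exist.
Given one of length $j$, try each of the boundedly many Siggers operations $f_{j+1}'$.
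The requirement that $f_1',\dots,f_j',f_{j+1}'$ be good is a CSP whose unknowns are the values of $f_1',\dots,f_j'$.
Apart from equalities and constants, its constraints are original constraints with constants substituted for $x_{j+1},\dots,x_n$.
They are preserved by the known $f_1,\dots,f_j$, so we can solve it.
After $n$ rounds we know operations for the given instance.
\end{proof}
We also need to compute large finite parts of $C$.
The argument is modelled on the finiteness of Gr\"obner bases.
The \emph{diameter} of a tuple is that of its image under $\pi$ in the maximum norm.
\begin{lemma}\label{lem:sample}
Let $\R$ be collapsing and $\rho$ a sufficiently large constant.
In time polynomial in $m$ we can compute a copy of $\pi^{-1}(\{0,\dots,m\}^d)$, together with $\pi$ and the $G^\circ$-orbit of each repetition-free tuple of diameter at most $\rho$.
\end{lemma}
\begin{proof}
There are finitely many such orbits; we regard them as relations on $C$.
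Order $\N^d$ by coordinate sum and then lexicographically, and write $\prec$ for this order.
Let $C_{\prec v}$ and $C_{\preceq v}$ be the preimages of its initial segments.
Let $K_v$ be the group induced on $\pi^{-1}(v)$ by the elements of $K\cap G^\circ$ that fix $C_{\prec v}$ pointwise.
For $u\leq v$ coordinatewise, define $K_{v,u}$ in the same way, but fixing only the preimage of $v-u+\{w\mid w\prec u\}$.
Then $K_v\leq K_{v,u}$, and $|K_{v,u}|=|K_u|$ because $G^\circ$ induces all translations.
So $|K_v|$ is non-increasing in $v$.
By Dickson's lemma, if $\rho$ is large then every $v$ has some $u\leq v$ with coordinate sum at most $\rho$ and $K_v=K_{v,u}$.

It follows by induction that every automorphism of $C_{\preceq v}$ preserving $\pi$ extends to an element of $K\cap G^\circ$.
Indeed, we may assume that it fixes $C_{\prec v}$.
It preserves the orbit of the preimage of $v-u+\{w\mid w\preceq u\}$, so it acts on $\pi^{-1}(v)$ as an element of $K_{v,u}=K_v$.

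Given a copy of $C_{\prec v}$, put $u_i\coloneqq\min(v_i,\rho)$.
The part over $v-u+\{w\mid w\prec u\}$ is a translated copy of $C_{\prec u}$, and it contains all earlier points within distance $\rho$ of $v$.
Find an isomorphism respecting $\pi$ by exhaustive search, and glue $C_{\preceq u}$ along it.
Only finitely many $u$ occur, so these structures can be stored in the algorithm.
Some choice of isomorphism yields a copy of $C_{\preceq v}$.
Hence every choice does, since the automorphisms of $C_{\prec u}$ preserving $\pi$ extend to $C_{\preceq u}$.
\end{proof}
\begin{proposition}\label{prop:alg2}
If $\R$ is collapsing, it is tractable.
\end{proposition}
\begin{proof}
Consider an instance with $n$ variables.
Join two variables if they are linked in some constraint, and choose a spanning forest with a root in each tree.
For each forest edge add the corresponding binary projection as a constraint.
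Fix $c_0\in C$.
By Proposition~\ref{prop:move} it suffices to look for a \emph{rooted} solution, one in $C$ that sends all roots to $c_0$.
The forest constraints have a rooted solution $s_0$.
Let $D_x$ be the set of values of $x$ in their rooted solutions.
It lies in the $H$-orbit $P_x$ of $s_0(x)$, within distance $O(n)$ of $c_0$.
The \emph{height} of a value $c\in P_x$ is $\pi(c)-\pi(s_0(x))\in L=\Z^p$.

We add the other constraints one at a time, maintaining a rooted solution $s$.
Let $\mathcal S\subseteq\prod_xP_x$ be the set of solutions of the constraints added so far, rooted or not.
It is closed under $H$ and under $H$-polymorphisms.
Let $X$ consist of the roots and the variables of the next constraint.
There are polynomially many $t\in\prod_{x\in X}D_x$ satisfying that constraint, and for each we search for an extension in $\mathcal S$.

A \emph{move} from $s\in\mathcal S$ searches for a member of $\mathcal S$ whose heights lie in prescribed boxes within distance $1$ of those of $s$, possibly with some values prescribed.
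By Lemma~\ref{lem:induced} and Proposition~\ref{prop:max}, Lemma~\ref{lem:bounded} applies to it.
Let $\mathcal S_t$ consist of the members of $\mathcal S$ whose heights on $X$ are at most those of $t$.
As $H$ acts on $\mathcal S$, we can lower all heights by one in a move, and so reach $\mathcal S_t$ in $O(n)$ moves.
Then, as long as possible, we make a move inside $\mathcal S_t$ that lowers no coordinate of any height and raises at least one.
The roots bound all heights from above, so this stops after polynomially many moves.

The final $s$ has the greatest heights in $\mathcal S_t$.
Suppose that some $s'\in\mathcal S_t$ is higher somewhere.
Let $m_i$ be the largest amount by which $s'$ exceeds $s$ in coordinate $i$, and choose $g\in H$ with $\tau(g)_i=-\max(0,m_i-1)$ for all $i$.
Then $b(s,gs')$, with $b$ from Proposition~\ref{prop:max}, shows that another move is possible.

Suppose that $t$ has an extension.
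Then $s$ and $t$ have the same heights on $X$.
Let $S$ be the set of restrictions to $X$ of the members of $\mathcal S$ with these heights on $X$.
Let $S'$ be the set of restrictions of those with the same heights as $s$ everywhere.
Then $S'$ absorbs $S$ under $b$, and Lemma~\ref{lem:absorption} with $\Lambda=H\cap K$ gives $S'=S$.
So one last move finds an extension of $t$.

All values used lie within distance $O(n)$ of $c_0$, so we can work in the structure from Lemma~\ref{lem:sample}, with $c_0$ in the middle.
Whether a tuple satisfies a constraint depends only on the $G^\circ$-orbits of its clusters, which must have bounded diameter.
The values available in a move are determined by orbitals of bounded diameter.
For large $\rho$, both can therefore be read from fixed finite tables.
\end{proof}

\section{The zero vector}\label{sec:zero}
In this section $\R_0$ is the relational clone on $V$ of relations pp-definable in a finite-signature reduct.
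We assume that it is not hard and contains $x=0$ and $x\neq0$.
Write $R^*$ for the nowhere-zero part of $R$, and let $\R\coloneqq\{R^*\mid R\in\R_0\}$.
This clone is generated by the nowhere-zero parts of the basic relations with zeros substituted for some arguments.
We assume that its core is infinite, so it is tractable by Section~\ref{sec:tractable}.
Our goal is to show that $\R_0$ is tractable too.
\begin{lemma}\label{lem:supports}
One of intersection, union, majority and minority preserves the set of supports of every relation in $\R_0$.
\end{lemma}
\begin{proof}
Suppose that unions fail.
After setting some coordinates to zero, we have a relation whose coordinates can each be non-zero, but not all at once.
Take a minimal set of coordinates with this property and force all but two of them to be non-zero.
Projecting gives a binary relation with the supports $\{1\}$ and $\{2\}$ but not $\{1,2\}$.
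If intersections fail, we dually get one with $\{1\}$ and $\{2\}$ but not $\emptyset$.
Together they define ``exactly one of $x,y$ is zero'', and hence $x=0\leftrightarrow y=0$.
So the Boolean CSP of any finitely many sets of supports reduces to a CSP over $\R_0$, and Fact~\ref{fact:finite}.\ref{it:schaefer} applies.
\end{proof}
For an instance $I$ and a set $Y$ of its variables, let $I_Y$ be obtained by giving each constraint its own copies of the variables outside $Y$.
Let $I_Y^+$ also require the variables in $Y$ to be non-zero.
We can decide $I_Y^+$ in polynomial time, even if some copies are prescribed to be zero or non-zero, since quantifying the copies leaves an instance over a fixed finite subset of $\R$.

\subsection{Intersection, majority and minority}
\begin{proposition}\label{prop:blackbox}
If intersection, majority or minority preserves all sets of supports, then $\R_0$ is tractable.
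\end{proposition}
\begin{proof}
\emph{Intersection.}
Maintain a set $Y$ of variables that are non-zero in every solution, starting with $\emptyset$.
Reject if $I_Y^+$ is unsatisfiable.
If some copy of $x\notin Y$ cannot be zero in $I_Y^+$, add $x$ to $Y$.
Otherwise all copies can be zero at once, which gives a solution of $I$.

For the other cases, let $\mathcal Q_Y$ be the family of sets $P$ of variables such that $I_Y$ has a solution that is non-zero exactly on the variables in $P$ and their copies.
We maintain a family $\mathcal P$ containing the supports of all solutions of $I$, and reject if it becomes empty.
Once it is stable, we show $\mathcal P\subseteq\mathcal Q_Y$ by induction on $Y$, so that $I$ is satisfiable.
If $P\in\mathcal P$ omits some $y\in Y$, then $P\in\mathcal Q_{Y\setminus\{y\}}$ gives $P\in\mathcal Q_Y$, because all copies of $y$ are zero.

\emph{Majority.}
Here $\mathcal P$ is given by a $2$-CNF.
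For each pair of literals consistent with $\mathcal P$, let $Y'$ be the set of variables that they force to be non-zero under $\mathcal P$.
Forbid the pair if $I_{Y'}^+$ has no solution obeying it.
For the induction, a Boolean relation preserved by majority is determined by its binary projections.
So it suffices that $I_Y$ has a solution obeying any given pair consistent with $\mathcal P$.
If some $P\in\mathcal P$ obeys the pair and omits an element of $Y$, we are done.
Otherwise $Y\subseteq Y'$, and the test for this pair provides the solution.

\emph{Minority.}
Here $\mathcal P$ is an affine space over $\mathbb F_2$, and so is each non-empty $\mathcal Q_Y$.
We can compute the space of supports of $I_Y^+$: find one support and, for each position where this is possible, one that first differs from it there.
Thus we can compute $\{P\in\mathcal Q_Y\mid Y\subseteq P\}$.
Put $\mathcal P_x\coloneqq\{P\in\mathcal P\mid x\in P\}$ and apply two rules.
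First, intersect $\mathcal P$ with $\mathcal Q_{\bigcap\mathcal P}$.
Second, remove a non-empty $\mathcal P_x$ from $\mathcal P$ if it is disjoint from $\mathcal Q_{\bigcap\mathcal P_x}$.
For the induction, consider the subspace $\{P\in\mathcal P\mid Y\subseteq P\}$, whose complement lies in $\mathcal Q_Y$.
If it is all of $\mathcal P$, the first rule gives $\mathcal P\subseteq\mathcal Q_Y$.
If it has codimension one, it is some $\mathcal P_x$, and it meets $\mathcal Q_Y$ by the second rule; one of its points and its complement span $\mathcal P$.
In all other cases the complement alone spans $\mathcal P$.
\end{proof}

\subsection{Union}
Now suppose that union preserves all sets of supports.
Let $R\in\R_0$ with $R^*\neq\emptyset$, and let $P$ be a non-empty set of coordinates.
Unfolding the definitions gives that
\begin{equation}\label{eq:attract}\tag{\ddag}
\text{the projection of $R^*$ to $P$ attracts the nowhere-zero part of the projection of $R$ to $P$.}
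\end{equation}
For collapsing clones, Lemma~\ref{lem:attract1} tells us what this means.
Here is its counterpart.
\begin{lemma}\label{lem:attract2}
Let $\R$ be separating and let $S'$ attract $S$.
If $\R$ is not linear, $S$ and $S'$ have the same clusters.
If $\R$ is linear or rigidly signed, every tuple of $S$ lies in the hull of a tuple of $S'$.
\end{lemma}
\begin{proof}
In each case a failure gives an instance that contradicts attraction.
If $i,j$ are linked only in $S'$, take three copies of $S$ that share $x_i$ and whose entries $x_j$ are pairwise $N$-adjacent, and use Lemma~\ref{lem:forms}.
If $\R$ is linear and $\lambda\in\mathcal L$ vanishes only on $S'$, take $S(\bar x)\land S(\bar x')\land\lambda(\bar x)\neq\lambda(\bar x')$, and use Proposition~\ref{prop:linear}.
If $\R$ is rigidly signed, $\bar a\in S'$ is spread and $\delta\bar a\in S\setminus S'$, take $S(\bar x)\land S(\delta\bar x)$, and use Lemma~\ref{lem:signs}.
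\end{proof}
The algorithms below reject when they derive an empty relation.
When they find a variable that is zero in all solutions, they substitute zero and restart.
By closure under unions, a non-empty relation without an identically zero coordinate has a nowhere-zero tuple.
\begin{proposition}\label{prop:union1}
If $\R$ is collapsing, or separating and not linear, then $\R_0$ is tractable.
\end{proposition}
\begin{proof}
We may assume that each constraint has a nowhere-zero tuple.
It suffices to arrange the following property, and to be able to decide whether $I_Y$ has a nowhere-zero solution.
\begin{quote}
If $I_{Y_0}$ has a nowhere-zero solution and a solution $s$ of $I$ is non-zero on $Y_1$, then $I_{Y_0\cup Y_1}$ has a nowhere-zero solution.
\end{quote}
Indeed, if $I$ has no nowhere-zero solution, compute a minimal $Y$ for which $I_Y$ has none.
Then $Y\neq\emptyset$, and by the property every solution of $I$ vanishes on $Y$.

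If $\R$ is collapsing, we may assume that $s$ has values in $C\cup\{0\}$.
Apply \eqref{eq:attract} and Lemma~\ref{lem:attract1} to the solution set of $I_{Y_0}$ and the copies of the variables in $Y_1$.
We get a nowhere-zero solution that agrees with $s$ on these copies, as required.

Let $\R$ be separating.
Suppose that two coordinates are linked in $R^*$, and let $T$ be the projection of $R$ to them.
By \eqref{eq:attract} and Lemma~\ref{lem:attract2}, $T^*$ is local.
Applying the same to $T(x,y)\land T(x',y)$ and the coordinates $x,x'$ shows that $T$ has no tuple $(x,0)$ with $x\neq0$, and symmetrically.
So $T$ is $y=qx$ or $y=\pm qx$, with or without $(0,0)$.

We maintain a forest $Z$ of such binary constraints implied by $I$, initially without edges.
For each constraint $R$, compute the projection $R'$ of $Z\land R$ to the variables of $R$.
If variables from different trees are linked in $R'^*$, add binary projections of $R'$ to $Z$ so as to merge all these trees.
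As in Proposition~\ref{prop:alg1}, the ratios are determined by input equations with signs changed, so they have polynomial size.
When nothing changes, replace each $R$ by $R'$ and add $Z$ to $I$.
Now the clusters of each $R'^*$ are the traces of the trees.
A spread tuple $\bar a$ of $Z^*$ satisfies every $(R'^*)^\pm$.
So $I$ is satisfiable unless $\R$ is rigidly signed.
In that case, by Lemma~\ref{lem:signs}, the existence of a nowhere-zero solution of $I_Y$ is a linear system in the signs of the entries of $\bar a$ and their copies.

It remains to check the property in this case.
By \eqref{eq:attract} and Lemmas~\ref{lem:attract2} and~\ref{lem:signs}, the hull of some spread nowhere-zero solution of $I_{Y_0}$ contains a nowhere-zero point that agrees with $s$ on the copies of $Y_1$.
This point is an assignment for $I_{Y_0\cup Y_1}$.
On each constraint $R'$ it lies in the hull of a spread tuple of $R'^*$.
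Apply to the different trees injective linear maps with independent images.
Then on each constraint we have a generic point of that hull, so we have a solution.
\end{proof}
\begin{proposition}\label{prop:union2}
If $\R$ is separating and linear, then $\R_0$ is tractable.
\end{proposition}
\begin{proof}
Every finite set of semilinear relations containing $x+y=z$ has a CSP that is in $\Ptime$ or $\Np$-complete \cite[Theorem~2]{jt}.
So we may assume that this relation is not in $\R_0$.

\emph{Every equation $\lambda=0$ that holds on a non-empty $R^*$ holds on $R$.}
Let $\bar c\in R$ have support $P\neq\emptyset$, and let $\lambda_P$ be the part of $\lambda$ on $P$.
The nowhere-zero tuples of $R(\bar x_P,\bar y)\land R(\bar x_P',\bar y)$ satisfy $\lambda_P(\bar x_P)=\lambda_P(\bar x_P')$.
By \eqref{eq:attract} and Lemma~\ref{lem:attract2}, so does $(\bar c_P,2\bar c_P,0)$, whence $\lambda(\bar c)=0$.

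Call $T\in\R_0$ of arity at least $2$ a \emph{hyperplane relation} if it lies in a hyperplane $W\colon\sum_j\lambda_jx_j=0$ with all $\lambda_j\neq0$ and contains its generic points.
Let $\widetilde T\supseteq T$ be the set of points of $W$ whose support occurs in $T$.
\emph{We claim that $\widetilde T\in\R_0$.}
For arity $2$ we have $\widetilde T=T$, so let the arity be larger.

Suppose first that all hyperplane relations have only full or empty supports.
Writing coordinate $j$ first, let $M_j(p,c,a,a')$ be
\[\exists v,v',\bar u,\bar u'\,\big(T(p,v,\bar u)\land T(c,v',\bar u)\land T(a,v,\bar u')\land T(a',v',\bar u')\big).\]
It implies $p-c=a-a'$, and generic choices show that it holds for all nowhere-zero solutions of this equation.
So the set of $\bar p$ for which there are $\bar c,\bar a,\bar a'\in T$ with $\bigwedge_jM_j(p_j,c_j,a_j,a_j')$ is a hyperplane relation containing $W^*$.
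It contains $0$ if and only if $T$ does, so it is $\widetilde T$.

Otherwise some hyperplane relation $T_0$, with coefficients $\mu_j$, has a tuple whose first entry is zero and whose second is not.
Let $M(x,y,u,v)$ say that $u,v\neq0$ and that there are $w,w'\neq0$ and $\bar z$ with
\[T_0(x,w,\bar z)\land T_0(y,w',\bar z)\land\mu_1(u-v)=\mu_2(w'-w).\]
This is in $\R_0$ by Proposition~\ref{prop:linear}.
It implies $x-y=u-v$, and holds for all nowhere-zero solutions of this equation and for $(0,0,u,u)$.
If it had a tuple with $y=0\neq x$, then $M(x,0,u,v)$ would define $x=u-v$ for all $u,v\neq0$, and three copies would define $x+y=z$.
The case $x=0\neq y$ is symmetric.
So $M$ forces $x=0\leftrightarrow y=0$.
Hence $\widetilde T$ is the set of $\bar p$ for which there are $\bar c\in T$ and $\bar a,\bar a'\in W^*$ with $\bigwedge_jM(p_j,c_j,a_j,a_j')$.
This proves the claim.

The algorithm maintains a conjunction $Z$ of constraints $\widetilde T$ implied by the instance, initially empty.
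We can decide $Z$ together with any further equations and disequations as follows.
Take a generic solution of all equations.
If its support is not allowed by some $\widetilde T$, set to zero the variables of $\widetilde T$ outside the largest allowed support contained in it, or reject if there is none.
Repeat, and test the disequations at the end.
So for a constraint $R$ we can decide $Z\land R$ under any conditions on the support.

Let $W$ be the space defined by the equations of $Z$.
If its generic point satisfies the instance, accept.
Otherwise take a violated constraint $R$.
Unless we reject or restart, $(Z\land R)^*$ is non-empty.
By Proposition~\ref{prop:linear} it lies in the hull $W'\subsetneq W$ of one of its tuples $\bar a$, and $W'$ is cut out of $W$ by equations from the definition of $R$.
For each minimal set of variables of $R$ on which $\bar a$ is dependent, the projection $T$ of $Z\land R$ to this set is a hyperplane relation, by the second paragraph.
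Add all these $\widetilde T$ to $Z$.
This replaces $W$ by $W'$.
As $W$ is always defined by input equations, the algorithm runs in polynomial time.
\end{proof}

\section{Classification}\label{sec:classification}
It remains to put the pieces together.
\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-signature first-order reduct of $(\Q,+)$.
Then $\Csp(\Gamma)$ is in $\Ptime$ or $\Np$-complete.
\end{theorem}
\begin{proof}
The problem is in $\Np$: guess which of the equations in the constraints hold, and check the guess on a generic solution of these equations.
By \cite{bulatov,zhuk} we may assume that it is not the CSP of a finite structure.
Suppose that it is not $\Np$-hard.
Then the clone $\R_0$ of relations pp-definable in $\Gamma$, interpreted in $V$, is not hard and has an infinite core.

Suppose that $x=0$ is not in $\R_0$.
Then $0\to a$ for every $a\in V$, so the automorphism group of the core is transitive.
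It moves any finite subset of the core off $0$.
Hence $\Gamma$ has the same CSP as its restriction to $V^*$.
The clone generated by this restriction is not hard and has an infinite core, so it is tractable by Propositions~\ref{prop:alg1} and~\ref{prop:alg2}.

Suppose that $x=0$ is in $\R_0$.
Then so is $x\neq0$, since otherwise the core would be $\{0\}$.
The clone $\R$ of Section~\ref{sec:zero} has an infinite core $C$, because $\Gamma$ maps homomorphically into $C\cup\{0\}$.
By Lemma~\ref{lem:supports} and Propositions~\ref{prop:blackbox}, \ref{prop:union1} and~\ref{prop:union2}, $\R_0$ is tractable.
\end{proof}
By elementary equivalence, the theorem also holds for $(\mathbb R,+)$, for $(\mathbb C,+)$, and for every other non-trivial torsion-free divisible abelian group.

\end{document}
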